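# A short proof of the Bandman–Garion theorem on the word $x^ay^b$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bandman and Garion determined when the word map $x^ay^b$ is surjective on $\mathrm{SL}(2,q)$ and $\mathrm{PSL}(2,q)$, and proved that it is almost equidistributed. We derive both results from the Cayley–Hamilton identity and one quadratic equation. The argument is self-contained and treats all characteristics together. It also shows that every noncentral fibre in $\mathrm{SL}(2,q)$ has size within $4abq^2$ of the group order.

## 1. Results

Let $q$ be a power of a prime $p$, let $G=\mathrm{SL}(2,q)$ and $\overline G=\mathrm{PSL}(2,q)$, and let $w(x,y)=x^ay^b$ with $a,b\ge1$. Put
$$d=\gcd(2,q-1),\qquad E_0=\frac{p(q-1)}d,\qquad E=\frac{p(q^2-1)}{d^2}.$$
For $m\in\{3,4\}$ consider the condition
$$(O_m)\qquad m\mid q+1,\ \text{ and both }E_0\text{ and }(q+1)/m\text{ divide }\gcd(a,b).$$

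**Theorem A (the image).**

1. Suppose that $E$ divides neither $a$ nor $b$. A noncentral $z\in G$ fails to be a value of $w$ if and only if either $(O_3)$ holds and $\operatorname{tr}z=2$, or $(O_4)$ holds and $\operatorname{tr}z=\pm2$.
2. Suppose that $E$ divides one of $a,b$. If the other is coprime to $E$, then $w$ is surjective on $G$. Otherwise $w$ is not surjective on $\overline G$.
3. Let $q$ be odd, and let $2^K$ be the largest power of $2$ dividing $(q^2-1)/2$. Then $-I$ fails to be a value of $w$ if and only if $2^K$ divides both $a$ and $b$.

**Theorem B (the fibres).** Let $H$ be $G$ or $\overline G$. For all $a,b,q$ and every noncentral $h\in H$,
$$\left|\frac{\#\{(x,y)\in H^2:x^ay^b=h\}}{|H|}-1\right|\le\frac{4abq}{q^2-1}.$$

### Previous work

Theorem A is due to Bandman and Garion [BG]. Section 5 recovers their formulation, which has four obstructions. Their proof uses the trace polynomial of $w$ and Macbeath's theorem on triples of traces [Ma]. It then treats trace $2$ in four cases and trace $-2$ in six, with six residual configurations examined separately. I know of no other proof of the full classification.

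They also proved equidistribution, by a separate argument using Bézout's theorem and point counts on curves and surfaces [BG, Theorem 1.14 and Proposition 7.1]. Their relative error is $O((a+b)^2/q)$, outside an exceptional set of density $O((a+b)/q)$.

Three later papers generalize the equidistribution theorem. Bandman and Kunyavskiĭ [BK] use the Lang–Weil estimate. Larsen, Shalev and Tiep [LST] treat $\overline G$ with its character table. The shortest argument I know is that of Larsen and Shalev [LS, end of §4]. They fix the conjugacy classes of $x$ and $y$ and use the number of factorizations with a generic triple of traces, whose verification they leave to the reader. Their conclusion is convergence in $L^1$, which does not decide surjectivity.

### What is new

The contribution is a shorter proof of the whole theorem, based on two observations.

* **The $n$-th powers are closed under squaring.** In Theorem A(1), a noncentral element can be missed only if all noncentral $a$-th powers have the same trace. Squaring one of them shows that its order is $3$ or $4$. This replaces the case analysis in [BG] and produces all the obstructions at once.
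* **On the matrices of a given trace, a power map is affine.** We work with these full sets of matrices, scalars included, in place of conjugacy classes. One count then gives both theorems, including at unipotent elements and over small fields.

Theorem B is also stronger than the estimate in [BG], since its exceptional set is just the centre. The centre must be excluded in general (see Section 3).

The two lemmas below are classical in substance. The power formula in Lemma 1 is standard; see [KS] for a study of roots using related polynomials. Forms of Lemma 2 occur in [Ma], [BG, §7] and [LS], and in the descriptions of class products in [Ga] and [KKM]. Summing over the traces of $x$ and $y$ follows the idea of [LS]. We prove both lemmas in full and use no result from these papers.

## 2. Two lemmas

For $s\in\mathbb F_q$, let $G_s$ be the set of all matrices over $\mathbb F_q$ with characteristic polynomial $T^2-sT+1$. These sets partition $G$. The noncentral elements of $G_s$ are the $\mathrm{GL}(2,q)$-conjugates of $\left(\begin{smallmatrix}0&1\\-1&s\end{smallmatrix}\right)$.

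Call $s$, and the elements of $G_s$, *elliptic* if $T^2-sT+1$ has no root in $\mathbb F_q$. Thus a matrix is elliptic exactly when it has no eigenvector in $\mathbb F_q^2$.

Define polynomials in $s$ by
$$F_0=0,\qquad F_1=1,\qquad F_{n+1}=sF_n-F_{n-1},\qquad D_n=sF_n-2F_{n-1}.$$
For $n\ge1$, the polynomials $F_n$ and $D_n$ are monic of degrees $n-1$ and $n$. For $x\in G_s$, the identity $x^2=sx-I$ gives by induction
$$x^n=F_n(s)x-F_{n-1}(s)I,\qquad \operatorname{tr}x^n=D_n(s).\tag{1}$$
Put $U_n=\{s\in\mathbb F_q:F_n(s)\ne0\}$. This set omits at most $n-1$ elements of $\mathbb F_q$.

**Lemma 1.** If $s\notin U_n$, then $x^n$ is central for all $x\in G_s$. If $s\in U_n$, then $x\mapsto x^n$ is a bijection $G_s\to G_{D_n(s)}$, and $x$ and $x^n$ have the same eigenvectors. In particular, a noncentral element of $G$ has at most $n$ $n$-th roots in $G$.

*Proof.* The first assertion follows from (1). For $s\in U_n$, the map
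$$\varphi(M)=F_n(s)M-F_{n-1}(s)I$$
permutes the $2\times2$ matrices. It leaves eigenvectors unchanged and applies a fixed injective function to the eigenvalues. So two matrices have the same characteristic polynomial if and only if their images do. Since $\varphi(x)=x^n$ on $G_s$, it maps $G_s$ bijectively onto $G_{D_n(s)}$. The last assertion follows because $D_n$ takes each value at most $n$ times. ∎

**Lemma 2.** Fix a noncentral $z\in G$ of trace $u$. For $\sigma,\tau\in\mathbb F_q$ put
$$\nu(\sigma,\tau)=\#\{(X,Y)\in G_\sigma\times G_\tau:XY=z\},$$
$$\Delta(\sigma,\tau)=\sigma^2+\tau^2+u^2-u\sigma\tau-4.$$

(a) We always have $|\nu-q|\le q$. If $\Delta\ne0$, then $|\nu-q|\le1$.

(b) We have $\nu=0$ if and only if $\sigma$ is elliptic and $(u,\tau)=(2\varepsilon,\varepsilon\sigma)$ for some $\varepsilon=\pm1\in\mathbb F_q$.

*Proof.* Conjugation by $\mathrm{GL}(2,q)$ preserves each $G_s$, so we may write
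$$z=\begin{pmatrix}0&1\\-1&u\end{pmatrix},\qquad X=\begin{pmatrix}\alpha&\beta\\\gamma&\sigma-\alpha\end{pmatrix}.$$
When $\det X=1$, the condition $\operatorname{tr}(X^{-1}z)=\tau$ reads $\gamma=u\alpha+\beta-\tau$. Substituting this in $\det X=1$ shows that $\nu$ is the number of solutions $(\alpha,\beta)\in\mathbb F_q^2$ of
$$\alpha^2+u\alpha\beta+\beta^2-\sigma\alpha-\tau\beta+1=0.\tag{2}$$

*Suppose that $u=2\varepsilon$ with $\varepsilon=\pm1$.* Then $\Delta=(\tau-\varepsilon\sigma)^2$. With $\xi=\alpha+\varepsilon\beta$, equation (2) becomes
$$\xi^2-\sigma\xi+1=(\tau-\varepsilon\sigma)\beta.$$
If $\Delta\ne0$, there are $q$ solutions. If $\Delta=0$, there are $rq$ solutions, where $r\le2$ is the number of roots of $T^2-\sigma T+1$ in $\mathbb F_q$.

*Suppose that $u\ne\pm2$.* Let $Q(\alpha,\beta)=\alpha^2+u\alpha\beta+\beta^2$. Since $4-u^2\ne0$, we can solve
$$2\alpha_0+u\beta_0=\sigma,\qquad u\alpha_0+2\beta_0=\tau.$$
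Expanding gives $\sigma^2-u\sigma\tau+\tau^2=(4-u^2)Q(\alpha_0,\beta_0)$. Hence (2) becomes
$$Q(\alpha-\alpha_0,\beta-\beta_0)=Q(\alpha_0,\beta_0)-1=\frac{\Delta}{4-u^2}.$$
Now $Q=(\alpha+\lambda\beta)(\alpha+\lambda^{-1}\beta)$, where $\lambda\ne\lambda^{-1}$ are the roots of $T^2-uT+1$. If $\lambda\in\mathbb F_q$, the two factors are coordinates on $\mathbb F_q^2$. Then $Q$ takes each nonzero value $q-1$ times and the value zero $2q-1$ times. Otherwise $Q=\zeta^{q+1}$, where $\zeta=\alpha+\lambda\beta$ runs over $\mathbb F_{q^2}$. Then $Q$ takes each nonzero value $q+1$ times and the value zero once.

These counts give (a) and (b). ∎

## 3. Proof of Theorem B

Let $z\in G$ be noncentral, and let $N(z)$ be the number of solutions of $x^ay^b=z$ in $G$. By Lemma 1,
$$N(z)=\sum_{(s,t)\in U_a\times U_b}\nu\bigl(D_a(s),D_b(t)\bigr)+R,\tag{3}$$
where $R$ counts the solutions with $\operatorname{tr}x\notin U_a$ or $\operatorname{tr}y\notin U_b$.

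The sum omits at most $(a+b-2)q$ of the $q^2$ pairs $(s,t)$. The polynomial $\Delta(D_a(s),D_b(t))$ is monic of degree $2a$ in $s$ and monic of degree $2b$ in $t$. It therefore vanishes at no more than $2\min(a,b)\,q\le(a+b)q$ pairs. By Lemma 2(a), the sum differs from $q^3$ by at most
$$(a+b-2)q^2+(a+b)q^2+q^2=(2a+2b-1)q^2.$$

To bound $R$, note that $|G_s|=\sum_\tau\nu(s,\tau)\le2q^2$. So at most $2(a-1)q^2$ matrices $x$ have trace outside $U_a$. For each of them $x^a$ is central, so $y^b=x^{-a}z$ has at most $b$ solutions by Lemma 1. The same argument applies to $y$, giving
$$0\le R\le 2(a-1)bq^2+2(b-1)aq^2.$$

Adding the two bounds gives $|N(z)-q^3|\le(4ab-1)q^2$. Since $|G|=q^3-q$, we obtain
$$\bigl|N(z)-|G|\bigr|\le4abq^2.$$
This is the theorem for $G$.

For even $q$ we have $\overline G=G$. For odd $q$, the fibre over $\{\pm z\}\in\overline G$ has $(N(z)+N(-z))/4$ elements, and $|\overline G|=|G|/2$. The same relative error follows. ∎

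*Remark.* Take $a=b=3$. By (1), we have $x^3=\mp I$ on $G_{\pm1}$. Also $|G_s|\ge q(q-1)$, since any first row $(\alpha,\beta)$ with $\beta\ne0$ extends to an element of $G_s$. Thus $N(\pm I)\ge q^2(q-1)^2$, and the estimate fails at the centre for large $q$.

## 4. Proof of Theorem A

We use two standard facts about element orders.

**(F1)** A non-elliptic element of $G$ is $\mathrm{GL}(2,q)$-conjugate to $\pm\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ or to $\operatorname{diag}(\lambda,\lambda^{-1})$ with $\lambda\in\mathbb F_q^\times$. So all non-elliptic elements have central $n$-th power if and only if $p\mid n$ and $q-1\mid2n$, that is, $E_0\mid n$.

**(F2)** An elliptic element has distinct eigenvalues $\lambda$ and $\lambda^q=\lambda^{-1}$. So its order divides $q+1$, and its order in $\overline G$ divides $(q+1)/d$. Taking $\lambda\in\mathbb F_{q^2}$ of order $q+1$ gives an elliptic element $g$ for which both orders are attained.

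Since $E_0$ and $(q+1)/d$ are coprime, their product $E$ is the exponent of $\overline G$.

### Part 1: a missing value forces an obstruction

Put $A=D_a(U_a)$ and $B=D_b(U_b)$. By Lemma 1, $A$ is the set of traces of noncentral $a$-th powers, and every element of $G$ with trace in $A$ is an $a$-th power. The same holds for $B$ and $b$. Both sets are nonempty, because $E$ divides neither $a$ nor $b$.

Suppose that a noncentral $z$ is not a value of $w$. Then $\nu$ vanishes on $A\times B$. By Lemma 2(b), for some $\varepsilon=\pm1\in\mathbb F_q$,
$$\operatorname{tr}z=2\varepsilon,\qquad A=\{\sigma\},\qquad B=\{\varepsilon\sigma\},$$
where $\sigma$, and hence $\varepsilon\sigma$, is elliptic.

The $a$-th power of a non-elliptic element is non-elliptic, so it must be central. Thus $E_0\mid a$ by (F1). As $E\nmid a$, the element $X=g^a$ is noncentral by (F2). So $X$ has trace $\sigma$, and its eigenvalues $\lambda^{\pm1}$ are different from $\pm1$.

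Now $X^2$ is also an $a$-th power. It therefore either has trace $\sigma$ or is central, so
$$\lambda^2\in\{\lambda,\lambda^{-1},1,-1\}.$$
Since $\lambda\ne\pm1$, either $\lambda$ has order $m=3$ and $\sigma=-1$, or $\lambda$ has order $m=4$ and $\sigma=0$. As $g$ has order $q+1$ and $g^a$ has order $m$, we get $m\mid q+1$ and $(q+1)/m\mid a$.

The same argument applies to $b$ and $\varepsilon\sigma$. If $\sigma=0$, then $\varepsilon\sigma=0$ and $(O_4)$ holds. If $\sigma=-1$, then $\varepsilon\sigma$ is nonzero, so it too equals $-1$. In that case $(O_3)$ holds, $\varepsilon=1$ and $\operatorname{tr}z=2$.

### Part 1: the converse

Assume $(O_m)$. Put $\sigma=-1$ if $m=3$ and $\sigma=0$ if $m=4$.

Let $X=x^a$ be noncentral. Then $x$ is elliptic by (F1). Hence $X$ is elliptic by Lemma 1, and $X^m=I$ by (F2). Its eigenvalues are $m$-th roots of unity other than $\pm1$, so $\operatorname{tr}X=\sigma$. The same holds for noncentral $b$-th powers.

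Let $z$ be noncentral of trace $2\varepsilon$, with $\varepsilon=1$ if $m=3$. Then $\varepsilon\sigma=\sigma$. Suppose that $z=x^ay^b$. If one factor were central, the other would be $\pm z$, which is neither central nor elliptic. So both factors are elliptic of trace $\sigma$, contrary to Lemma 2(b).

### Part 2

Suppose that $E\mid a$; the other case is symmetric. The numbers $E$, $|G|$ and $|\overline G|$ have the same prime divisors. If $\gcd(b,E)=1$, then $y\mapsto w(I,y)=y^b$ permutes $G$. Otherwise $\overline G$ has a nontrivial element of order dividing $b$. Then $y\mapsto y^b$ is not injective on $\overline G$, and hence not surjective. On $\overline G$ we have $w(x,y)=y^b$, so the claim follows.

### Part 3

The number $2^K$ is the largest power of $2$ dividing one of $q\pm1$. By (F1) and (F2), it is the largest $2$-power order of an element of $G$.

If $2^K$ divides $a$ and $b$, then $x^a$ and $y^{-b}$ have odd order. So $-y^{-b}$ has even order and cannot equal $x^a$.

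Otherwise, say $a=2^ka'$ with $a'$ odd and $k<K$. Choose $x$ of order $2^{k+1}$. Then $w(x,I)=x^a$ is the unique involution $-I$ of $G$. ∎

## 5. The formulation of Bandman and Garion

The divisibility in $(O_m)$ says that $L_m=\operatorname{lcm}(E_0,(q+1)/m)$ divides $a$ and $b$. The numbers $E_0$ and $(q+1)/m$ are coprime, except when $m=3$ and $q\equiv1\pmod4$, in which case their greatest common divisor is $2$. This gives exactly the four obstructions of [BG, Definition 1.7]:

| Obstruction | $m$ | $q$ | $L_m$ |
|---|---|---|---|
| (i) | $3$ | $2^e$ with $e$ odd | $2(q^2-1)/3$ |
| (ii) | $4$ | $3 \bmod 4$ | $p(q^2-1)/8$ |
| (iii) | $3$ | $11 \bmod 12$ | $p(q^2-1)/6$ |
| (iv) | $3$ | $5 \bmod 12$ | $p(q^2-1)/12$ |

Following [BG], call $w$ *degenerate* if one of $a,b$ is divisible by $E$ and the other is not coprime to $E$.

**Corollary** ([BG, Theorems 1.8–1.10 and Corollary 1.11]).

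1. The image of $w$ contains $G\setminus\{-I\}$ if and only if $w$ is nondegenerate and none of (i)–(iv) occurs. For even $q$, this is equivalent to surjectivity on $G=\overline G$.
2. For odd $q$, the word $w$ is surjective on $\overline G$ if and only if it is nondegenerate and (ii) does not occur.
3. Let $M=\max(a,b)$. Then $w$ is surjective on $\overline G$ if $q>\sqrt{3M}$ or $|\overline G|>\frac12(3M)^{3/2}$.

*Proof.* The identity is always a value of $w$. If $E$ divides one exponent, assertions 1 and 2 follow from Theorem A(2). Indeed, every obstruction requires $p\mid\gcd(a,b)$, so none occurs when the other exponent is coprime to $E$.

If $E$ divides neither exponent, assertion 1 is immediate from Theorem A(1). For assertion 2, an element $\{\pm z\}\ne1$ of $\overline G$ is missed exactly when both $z$ and $-z$ are missed in $G$. For odd $q$ they cannot both have trace $2$. By Theorem A(1), such a pair therefore exists exactly when $(O_4)$ holds.

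Finally, suppose that $w$ is not surjective on $\overline G$. By assertions 1 and 2, we have $M\ge3(q^2-1)/8$ for odd $q$, and $M\ge2(q^2-1)/3$ for even $q$. In both cases $q^2\le3M$ and $(q^2-1)/d\le3M/2$. Hence $|\overline G|=q(q^2-1)/d\le\frac12(3M)^{3/2}$. ∎

Theorem A(3) is [BG, Theorem 1.12]. Theorem B gives the equidistribution theorem [BG, Theorem 1.14], with their set $S$ taken to be the complement of the centre.

## References

Statement numbers in [BG] refer to the arXiv version.

[BG] T. Bandman and S. Garion, *Surjectivity and equidistribution of the word $x^ay^b$ on $\mathrm{PSL}(2,q)$ and $\mathrm{SL}(2,q)$*, Internat. J. Algebra Comput. 22 (2012). arXiv:1106.1619.

[BK] T. Bandman and B. Kunyavskiĭ, *Criteria for equidistribution of solutions of word equations on $\mathrm{SL}(2)$*, J. Algebra 382 (2013). arXiv:1201.5260.

[Ga] S. Garion, *Expansion of conjugacy classes in $\mathrm{PSL}_2(q)$*, J. Group Theory 18 (2015), 961–980.

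[KKM] H. Kishnani, R. Kundu and S. C. Mishra, *Products of conjugacy classes in $\mathrm{SL}_2(k)$ and $\mathrm{PSL}_2(k)$*. arXiv:2305.09886.

[KS] A. Kulshrestha and A. Singh, *Computing $n$th roots in $\mathrm{SL}_2$ and Fibonacci polynomials*. arXiv:1710.03432.

[LS] M. Larsen and A. Shalev, *On the distribution of values of certain word maps*, Trans. Amer. Math. Soc. 368 (2016). arXiv:1308.1286.

[LST] M. Larsen, A. Shalev and P. H. Tiep, *Probabilistic Waring problems for finite simple groups*, Ann. of Math. 190 (2019). arXiv:1808.05116.

[Ma] A. M. Macbeath, *Generators of the linear fractional groups*, Proc. Sympos. Pure Math. 12, Amer. Math. Soc., 1969, 14–32.
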